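\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\overline{b}}

\title{Accuracy and Profit in Common-Value Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\onehalfspacing

\begin{abstract}
\noindent Does a better informed bidder earn more than her rivals in a first-price common-value auction? The classical answer covers a bidder who knows everything her rival knows. I answer the question when each bidder has private information of her own. Signals are conditionally independent, have monotone likelihood ratios and are compared by Lehmann's accuracy order. With two bidders, the more accurate bidder earns more in every monotone equilibrium, and her lead grows with her accuracy. With three or more bidders, the ranking fails, and by an unbounded factor: there are auctions in which each rival's signal is distributed as a garbling of one bidder's signal, yet in every monotone equilibrium she earns an arbitrarily small fraction of what each rival earns. Three signal realisations suffice for this reversal. Two do not: with any number of bidders, a bidder with a pass/fail signal earns no more than a more accurate rival.
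\end{abstract}

\newpage

\section{Introduction}

Competitors for an asset of uncertain value are seldom equally good at appraising it. Oil companies interpret different surveys, lenders use different scoring models, and advertisers hold different data on the same user. It is natural to expect the competitor with the better appraisal to make the larger profit.

Auction theory confirms this when information is nested. If one bidder in a first-price auction observes everything another bidder observes, the second earns nothing (Milgrom and Weber, 1982b; Engelbrecht-Wiggans, Milgrom and Weber, 1983). This prediction is central to the empirical work on drainage leases (Hendricks and Porter, 1988). But a firm with a better appraisal usually does not see its rival's appraisal. That is the setting of Wilson (1969), and for it there is, to my knowledge, no general result on who earns more.

The obvious argument does not work. The better informed bidder can imitate her rival's bidding, but she would then be playing his strategy against \emph{him}, whereas he plays it against \emph{her}. The two face different winner's curses, so imitation does not deliver his profit.

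This paper settles the question for the standard common-value model. Bidders receive conditionally independent signals with monotone likelihood ratios, and the quality of each signal is commonly known. I rank signals by accuracy (Lehmann, 1988) and study monotone equilibria of the first-price auction without a reserve price. The answer depends on the number of bidders.

Theorem \ref{thm:two} shows that, with two bidders, the more accurate one earns more. This holds for every prior and every pair of ranked signals, discrete or continuous. Proposition \ref{prop:cs} adds that the difference between the two profits rises with a bidder's own accuracy, even if her signal cannot be ranked against her rival's.

Theorem \ref{thm:many} shows that nothing of this ranking survives with a third bidder. For every $n\geq3$, there are auctions with one well informed insider and $n-1$ identical outsiders in which the insider earns an arbitrarily small fraction of each outsider's profit. The insider's signal is better in Blackwell's sense, and the conclusion holds in every monotone equilibrium. The construction uses three signal realisations. Proposition \ref{prop:binary} shows that this number is minimal.

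Both theorems turn on which states a bidder wins in. Two bidders are tied together by their incentives: they win equally often at every price above the lowest, whatever their information. A more accurate signal therefore cannot cost a bidder any market share, and it moves her wins towards better states. With three bidders, the outsiders can compete with each other, and the insider's share is no longer protected. In the construction, she recognises a rare opportunity that the outsiders confuse with an ordinary one. This leaves her slightly more exposed to the winner's curse in ordinary times, which is enough to push her out of the range of prices at which most trade occurs.

\subsection*{Relation to the literature}

Nested information is studied by Wilson (1967), Milgrom and Weber (1982b) and Engelbrecht-Wiggans et al.\ (1983). Work on non-nested information mostly concerns two bidders. Hausch (1987) and Banerjee (2005) solve particular families of signals. Lizzeri and Persico (2000) and Parreiras (2006) establish uniqueness results. The closest papers are Parreiras (2006) and Syrgkanis, Kempe and Tardos (2019), who characterise the two-bidder equilibrium and rank auction formats by revenue. Syrgkanis et al.\ also give examples in which both bidders gain when one of them publicly acquires information. Proposition \ref{prop:cs} implies that, in the present model, the rival never gains more than the bidder whose accuracy improves.

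The equal split of wins in Lemma \ref{lem:balance} is not new in substance. For smooth equilibria, it restates the relation between the two strategies that follows from the first-order conditions (Wilson, 1969; Parreiras, 2006). It also appears in the Gaussian model of Moallemi, Pai, Robinson and Schlegel (2026). I prove it without differentiability. The new step is to compare two allocations that both satisfy it.

Persico (2000) brought Lehmann's order to auctions. He studies covert changes in accuracy, to which rivals cannot react. Here the reaction of rivals is the main difficulty.

Better information is known to be a possible handicap in other settings: multi-unit uniform-price auctions (Hernando-Veciana, 2004) and auctions with both private and common value components (Hernando-Veciana and Tr\"oge, 2011; Xu and Cavallo, 2022). Theorem \ref{thm:many} concerns a single object, a pure common value and the first-price rule. Its mechanism is related to Dell'Ariccia, Friedman and Marquez (1999), in which adverse selection keeps a third bank out of a credit market. Their excluded bank has less information than the incumbents. The excluded bidder here has more.

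\section{Model}

One object is sold to $n\geq2$ risk-neutral bidders. It is worth $\theta$ to each of them, where $\theta$ is drawn from a prior on a compact set $\Theta\subset\mathbb{R}_+$. Bidder $i$ privately observes a signal $x_i\in(0,1)$. Given $\theta$, signals are independent, with densities $g_i(\cdot\vert\theta)$ and cdfs $G_i(\cdot\vert\theta)$. Inside an expectation over $\theta$, I write $g_i(x)$ and $G_i(x)$ for $g_i(x\vert\theta)$ and $G_i(x\vert\theta)$.

Bidders simultaneously submit non-negative bids. The highest bidder receives the object and pays her bid, and ties are broken uniformly. An \emph{equilibrium} is a profile of non-decreasing strategies $\beta_i:(0,1)\to\mathbb{R}_+$ such that $\beta_i(x)$ is a best response for every $x$. Bidder $i$'s ex-ante profit is $\Pi_i$. Since a bid of zero cannot make a loss, every type has a non-negative equilibrium payoff.

\subsection{Signals}

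All signals in the paper satisfy the following assumption: the density is strictly positive and has the monotone likelihood ratio property (MLRP), that is, $g(x'\vert\theta)/g(x\vert\theta)$ is non-decreasing in $\theta$ whenever $x'>x$.

\begin{definition}[Lehmann, 1988]
A signal $g$ is more accurate than a signal $\tilde g$ if the solution $T(x,\theta)$ of
$$G\big(T(x,\theta)\,\vert\,\theta\big)=\tilde G(x\vert\theta)$$
is non-decreasing in $\theta$ for every $x\in[0,1]$. It is strictly more accurate if, in addition, $T(x,\theta)$ is not almost surely constant for a positive measure of $x$.
\end{definition}

If both signals satisfy MLRP and $\tilde g$ is a garbling of $g$ in Blackwell's sense, then $g$ is more accurate than $\tilde g$ (Lehmann, 1988). The converse is false. The positive results below use the weaker order, and the negative result holds for the stronger one.

A signal has \emph{finitely many realisations} if $(0,1)$ splits into finitely many intervals on each of which $g(x\vert\theta)$ does not depend on $x$. Each interval is a realisation. The position of $x$ inside its interval serves as a randomisation device, so the model allows mixed strategies with discrete signals. A \emph{pass/fail} signal has two realisations.

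\subsection{Discussion}

\paragraph{Monotone strategies} The restriction to non-decreasing strategies is standard. Reny and Zamir (2004) give conditions for such equilibria to exist, and Rodriguez (2000) and McAdams (2007a) give conditions under which the restriction is without loss. I do not rely on these results. The positive results apply to any equilibrium, and for the negative result I construct one.

\paragraph{Reserve prices} There is no reserve price, so the object is always sold. The two-bidder argument uses this, and I make no claim about binding reserves.

\section{Analysis}

This section considers two bidders. An allocation can be described by a non-decreasing cutoff $\xi:(0,1)\to[0,1]$, with the meaning that bidder 2 wins if $x_1<\xi(x_2)$. Call $\xi$ \emph{balanced} for $(g_1,g_2)$ if bidder 2 wins with probability $1/2$ and, for every $y\in(0,1)$,
\begin{equation}\label{eq:balance}
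\int_0^y\E\big[G_1(\xi(z))\,g_2(z)\big]dz=\frac12\,\E\big[G_1(\xi(y))\,G_2(y)\big].
\end{equation}
In words, bidder 2 wins half of the time on each event $\{x_1\leq\xi(y),\,x_2\leq y\}$.

\begin{lemma}\label{lem:balance}
Let $n=2$. For every equilibrium, there is a balanced cutoff $\xi$ such that
\begin{equation}\label{eq:gap}
\Pi_1-\Pi_2=\E[\theta]-2\int_0^1\E\big[\theta\,G_1(\xi(y))\,g_2(y)\big]dy.
\end{equation}
\end{lemma}

Appendix \ref{app} contains the proofs.

To see why the lemma holds, compare two deviations. In the first, bidder 1 slightly raises her bids near some price. In the second, bidder 2 slightly lowers his. The object changes hands in exactly the same event, and that event is worth the same to both bidders. The effect on each deviator's payments is proportional to how often that bidder wins near that price. Since neither deviation nor its reverse is profitable, the two bidders must win there equally often. Their payments then cancel, and profits differ only through the value of what each one wins.

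\begin{theorem}\label{thm:two}
Let $n=2$ and suppose $g_1$ is more accurate than $g_2$. Then $\Pi_1\geq\Pi_2$ in every equilibrium. The inequality is strict if $g_1$ is strictly more accurate than $g_2$.
\end{theorem}

The proof compares the equilibrium allocation with the one that would arise if bidder 1 had her rival's signal technology and strategy. Greater accuracy has two effects. First, against a given type of bidder 2, the wins that bidder 1 gains are in better states than the wins she gives up. Second, she beats different types of bidder 2. The second effect could in principle go either way. I show that balance forces her wins to shift towards the \emph{high} types of bidder 2, against whom the object is worth more. The two effects therefore have the same sign.

\paragraph{Comparative statics} The same argument applies when the starting point is asymmetric.

\begin{proposition}\label{prop:cs}
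Let $n=2$ and suppose $g_1$ is more accurate than $\tilde g_1$. Let $(\Pi_1,\Pi_2)$ and $(\tilde\Pi_1,\tilde\Pi_2)$ be equilibrium profits under $(g_1,g_2)$ and $(\tilde g_1,g_2)$. Then
$$\Pi_1-\Pi_2\geq\tilde\Pi_1-\tilde\Pi_2.$$
\end{proposition}

The proposition does not sign the change in either profit. It says that a public improvement in accuracy that helps the rival helps its owner at least as much, and one that hurts its owner hurts the rival at least as much.

\section{Three or more bidders}

\subsection{Reversal of the ranking}

\begin{theorem}\label{thm:many}
Let $n\geq3$ and $\gamma>0$. There are a prior on $\{0,1,2\}$ and signals with three realisations such that
\begin{enumerate}
\item $g_2=\dots=g_n$ is a garbling of $g_1$;
\item an equilibrium exists;
\item in every equilibrium, $\Pi_1<\gamma\,\Pi_j$ for all $j\geq2$.
\end{enumerate}
\end{theorem}

Call bidder 1 the \emph{insider} and the other $k=n-1$ bidders \emph{outsiders}. Take $\eps>0$ small and define $\eta$ by $\eta^{k-1}=\eps^{3/2}$. Vectors are indexed by $\theta=0,1,2$ and multiplied coordinate by coordinate. The prior is proportional to $p=(1,1,\eps^2)$. The realisations are low, middle and high. For the insider, their probabilities are
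\begin{equation}\label{eq:r}
r_h=\big(\eps^4,\eps^3,\tfrac12\big),\quad
r_m=(1-r_h)\big(\tfrac12,1-\eta,1-\eta\big),\quad
r_l=(1-r_h)\big(\tfrac12,\eta,\eta\big).
\end{equation}
An outsider has an independent draw from the same technology, except that a middle realisation is misreported as high with probability $\eps$:
\begin{equation}\label{eq:q}
q_h=r_h+\eps r_m,\qquad q_m=(1-\eps)r_m,\qquad q_l=r_l.
\end{equation}

State 2 is a rare opportunity. When the object has any value, low realisations are unlikely, so competition between middle types is intense and their margins are thin.

Consider the highest bid of the insider's middle type. It cannot lie among the bids of high outsiders. These outsiders attach some probability to state 2, and competition \emph{among them} drives the price above what she can pay. This is where a third bidder is needed. Nor can it lie well inside the range used by middle outsiders. An outsider who wins at that bid has beaten all her middle types, which is almost no news. If she wins, she learns that each outsider is in a strict subset of his non-high types, which is bad news, and margins are too thin to absorb it.

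Her middle type is therefore confined to bids near zero. The outsiders then effectively face one competitor fewer, and each earns a profit of order $\eta^{k-1}=\eps^{3/2}$. The insider earns at most order $\eta^k$ from ordinary opportunities and order $\eps^2$ from rare ones.

\subsection{Pass/fail signals}

The reversal requires the less accurate bidder to have an intermediate realisation. It cannot occur when he relies on a pass/fail test, the kind of signal used in Broecker's (1990) model of lending.

\begin{proposition}\label{prop:binary}
Let $n\geq2$. If bidder $j$ has a pass/fail signal and $g_i$ is more accurate than $g_j$, then $\Pi_i\geq\Pi_j$ in every equilibrium.
\end{proposition}

Here imitation does work. Bidder $j$ earns nothing after a fail, and after a pass he is willing to make his highest bid. A rival who bids just above that level beats him for sure, so she suffers no additional winner's curse from competing against him.

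\section{Conclusion}

In a first-price common-value auction with two bidders, ranking the signals by accuracy ranks the profits. With more bidders, even a Blackwell ranking gives no positive lower bound on the ratio of the better informed bidder's profit to a rival's. An observer who sees one of several firms earning less than the others therefore cannot conclude that its information is worse.

The two-bidder result rests on the equal split of wins, which uses risk neutrality and a pure common value. It would be useful to know how far the ranking extends when these are relaxed, or when the seller sets a reserve price.

\section*{References}
\begingroup\small\singlespacing\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Banerjee, P. (2005), `Common value auctions with asymmetric bidder information', \emph{Economics Letters} 88.

Broecker, T. (1990), `Credit-worthiness tests and interbank competition', \emph{Econometrica} 58.

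Dell'Ariccia, G., Friedman, E. and Marquez, R. (1999), `Adverse selection as a barrier to entry in the banking industry', \emph{RAND Journal of Economics} 30.

Engelbrecht-Wiggans, R., Milgrom, P. and Weber, R. (1983), `Competitive bidding and proprietary information', \emph{Journal of Mathematical Economics} 11.

Hausch, D. (1987), `An asymmetric common-value auction model', \emph{RAND Journal of Economics} 18.

Hendricks, K. and Porter, R. (1988), `An empirical study of an auction with asymmetric information', \emph{American Economic Review} 78.

Hernando-Veciana, \'A. (2004), `Successful uninformed bidding', \emph{Games and Economic Behavior} 48.

Hernando-Veciana, \'A. and Tr\"oge, M. (2011), `The insider's curse', \emph{Games and Economic Behavior} 71.

Lehmann, E. (1988), `Comparing location experiments', \emph{Annals of Statistics} 16.

Lizzeri, A. and Persico, N. (2000), `Uniqueness and existence of equilibrium in auctions with a reserve price', \emph{Games and Economic Behavior} 30.

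McAdams, D. (2007a), `Monotonicity in asymmetric first-price auctions with affiliation', \emph{International Journal of Game Theory} 35.

McAdams, D. (2007b), `Uniqueness in symmetric first-price auctions with affiliation', \emph{Journal of Economic Theory} 136.

Milgrom, P. and Weber, R. (1982a), `A theory of auctions and competitive bidding', \emph{Econometrica} 50.

Milgrom, P. and Weber, R. (1982b), `The value of information in a sealed-bid auction', \emph{Journal of Mathematical Economics} 10.

Moallemi, C., Pai, M., Robinson, D. and Schlegel, C. (2026), `The geography of (concurrent) block proposing', arXiv:2610.18812.

Parreiras, S. (2006), `Affiliated common value auctions with differential information: the two bidder case', \emph{B.E. Journal of Theoretical Economics} 6.

Persico, N. (2000), `Information acquisition in auctions', \emph{Econometrica} 68.

Reny, P. and Zamir, S. (2004), `On the existence of pure strategy monotone equilibria in asymmetric first-price auctions', \emph{Econometrica} 72.

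Rodriguez, G. (2000), `First price auctions: monotonicity and uniqueness', \emph{International Journal of Game Theory} 29.

Syrgkanis, V., Kempe, D. and Tardos, \'E. (2019), `Information asymmetries in common-value auctions with discrete signals', \emph{Mathematics of Operations Research} 44.

Wilson, R. (1967), `Competitive bidding with asymmetric information', \emph{Management Science} 13.

Wilson, R. (1969), `Competitive bidding with disparate information', \emph{Management Science} 15.

Xu, H. and Cavallo, R. (2022), `The strange role of information asymmetry in auctions: does more accurate value estimation benefit a bidder?', \emph{Proceedings of the AAAI Conference on Artificial Intelligence} 36.

\endgroup

\newpage
\appendix

\section{Proofs}\label{app}

\subsection{Preliminary results}

I use the following standard consequences of MLRP (see Milgrom and Weber, 1982a). The ratio $g(x\vert\theta)/G(x\vert\theta)$ is non-decreasing in $\theta$. Hence, for $0<z<z'$, so is $G(z'\vert\theta)/G(z\vert\theta)$. Multiplying a belief by a positive non-decreasing likelihood ratio raises its mean, strictly unless the ratio is almost surely constant. In particular, $v(x,y)=\E[\theta\vert x_1=x,x_2=y]$ is non-decreasing in both arguments.

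Given an equilibrium, let $z_i(b)=\sup\{x:\beta_i(x)\leq b\}$, with $\sup\emptyset=0$, be bidder $i$'s \emph{position} at $b$. Let $\lb=\max_i\inf_x\beta_i(x)$, which is the lower end of the support of the price.

\begin{lemma}\label{lem:sc}
Let $W\geq0$ be a function of $\theta$ with $\E[(\theta-b)W]>0$, and let $\theta_b=\min\{\theta\in\Theta:\theta\geq b\}$. If $\psi$ is positive and non-decreasing, then
$$\E[(\theta-b)W\psi]\geq\psi(\theta_b)\E[(\theta-b)W]>0.$$
In particular, if $W$ contains a factor $G_j(z)$, raising $z$ strictly raises $\E[(\theta-b)W]$.
\end{lemma}

\begin{proof}
The first claim follows from $(\theta-b)(\psi(\theta)-\psi(\theta_b))\geq0$. For the second, take $\psi=G_j(z')/G_j(z)-1$.
\end{proof}

Applying single crossing only at profitable bids is an idea of Reny and Zamir (2004). The next lemma uses it to deal with ties. For a realisation $s$ with probability $q_s(\theta)$, its \emph{payoff} is its contribution to ex-ante profit.

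\begin{lemma}\label{lem:ties}
Let $s$ be a realisation of bidder $i$ with equilibrium payoff $U^*$, and let
$$U(b)=\E\Big[(\theta-b)\,q_s\prod_{j\neq i}G_j(z_j(b))\Big].$$
Then $U(b)\leq U^*$ for all $b\geq0$. If $U^*>0$, then $U(b)=U^*$ on the support of the bids made after $s$, and no rival has an atom at a bid made after $s$.
\end{lemma}

\begin{proof}
$U(b)$ is the limit of the payoffs from bids that decrease to $b$, so $U(b)\leq U^*$.

Let $U^*>0$ and let $b$ be in the support. Uniform tie-breaking is a lottery over priority orders. Passing to the limit along optimal bids, $U^*$ is therefore an average of expressions of the same form as $U(b)$, with positions at most $z_j(b)$. At least one of them is positive. By Lemma \ref{lem:sc}, $U(b)$ is positive and strictly exceeds each such expression in which some position is lower. Thus $U(b)\geq U^*$. If $b$ is itself bid and a rival has an atom at $b$, the average puts positive weight on a lower position. This gives $U(b)>U^*$, a contradiction.
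\end{proof}

\subsection{Proof of Lemma \ref{lem:balance}}

\begin{proof}
\emph{Step 1: ties above $\lb$ have probability zero.} Suppose both bidders have an atom at $b>\lb$, with bidder 2 bidding $b$ on $(y^-,y^+)$. Take a type $x$ of bidder 1 who bids $b$. Her payoff is the average of the limits of her payoffs from slightly lower and slightly higher bids. Neither limit can exceed it, so they are equal. Hence $\E[\theta\vert x_1=x,\,y^-<x_2<y^+]=b$, and $v(x,y)\leq b$ for $y<y^-$. A bid in $(\lb,b)$ then gives up only wins that are not profitable at price $b$. It still wins with positive probability and pays less, so it is strictly better. This is a contradiction.

\emph{Step 2: the bidders win equally often above $\lb$.} Write $b_i=\beta_i(x_i)$, and let $\mu_i(S)$ be the probability that $i$ wins with a bid in $S$. Take a continuously differentiable $\psi\geq0$ with compact support in $(\lb,\infty)$. For small $t>0$, the map $\varphi(b)=b+t\psi(b)$ is an increasing bijection of $\mathbb{R}_+$.

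The unilateral deviations to $\varphi(b_1)$ and to $\varphi^{-1}(b_2)$ produce the same allocation. Let $\chi$ be the resulting increase in bidder 1's probability of winning, given the signals. By Step 1, $\chi$ vanishes almost surely outside the event $\{b_1<b_2\leq\varphi(b_1)\}$, whose probability tends to zero with $t$. Neither deviation is profitable, so
\begin{align*}
\E\big[\chi\,(\theta-\varphi(b_1))\big]-t\int\psi\,d\mu_1&\leq0,\\
-\E\big[\chi\,(\theta-\varphi^{-1}(b_2))\big]+t\int\psi\circ\varphi^{-1}\,d\mu_2&\leq0.
\end{align*}
Adding the two inequalities gives
$$t\int\psi\circ\varphi^{-1}\,d\mu_2-t\int\psi\,d\mu_1\leq\E\big[\chi\,(\varphi(b_1)-\varphi^{-1}(b_2))\big]\leq2t\max\psi\cdot\E[\chi].$$
Dividing by $t$ and letting $t\to0$ yields $\int\psi\,d\mu_2\leq\int\psi\,d\mu_1$. Exchanging the bidders, $\mu_1=\mu_2$ on $(\lb,\infty)$.

An atom of either bidder's bid above $\lb$ would be an atom of both $\mu_1$ and $\mu_2$, contradicting Step 1. Both strategies are therefore strictly increasing wherever they exceed $\lb$.

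\emph{Step 3: the lowest price.} Let $z_i=z_i(\lb)$ and suppose $z_1,z_2>0$. I claim that, for each $i$, the likelihoods $g_i(x\vert\cdot)$ with $x<z_i$ are almost surely proportional to one another, and that $v=\lb$ on $R=(0,z_1)\times(0,z_2)$.

The claim is symmetric, so assume $\inf\beta_1=\lb$. Then bidder 1 bids $\lb$ on $(0,z_1)$. For $y<z_2$, let $m(y)=\E[(\theta-\lb)G_1(z_1)g_2(y)]$. Type $y$ obtains either $0$ or $m(y)/2$, and can approach $m(y)$ by bidding just above $\lb$. Hence $m(y)\leq0$. The total payoff of bidder 1's types in $(0,z_1)$ is $\int_0^{z_2}a(y)m(y)dy$ with $a(y)\in\{1/2,1\}$, and it is non-negative. So this payoff is zero and $m=0$ almost everywhere.

Thus $\E[\theta\vert x_1<z_1,\,x_2=y]$ is constant on $(0,z_2)$, which by MLRP makes bidder 2's likelihoods proportional there. The payoff of a type $x<z_1$ is then a positive multiple of $\E[(\theta-\lb)g_1(x)G_2(z_2)]$. These payoffs are non-negative and integrate to zero. The same reasoning makes bidder 1's likelihoods proportional, and the claim follows.

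On $R$, the price equals the conditional value, so the object can be reallocated there without changing profits. For $y\leq z_2$, define $\xi(y)$ by
$$\frac{G_1(\xi(y)\vert\theta)}{G_1(z_1\vert\theta)}=\frac{G_2(y\vert\theta)}{G_2(z_2\vert\theta)}.$$
Neither ratio depends on $\theta$, almost surely. If their common value is $s$, both sides of \eqref{eq:balance} equal $\frac12s^2\E[G_1(z_1)G_2(z_2)]$. If instead $z_1z_2=0$, the price $\lb$ has probability zero, and I set $\xi(y)=0$ for $y\leq z_2$.

\emph{Step 4.} For $y>z_2$, let $\xi(y)=z_1(\beta_2(y))$. The cutoff $\xi$ is non-decreasing and describes the equilibrium allocation outside $R$. Under $\xi$, the two bidders win equally often at every price, including $\lb$. For $y>z_2$, the price is at most $\beta_2(y)$ exactly on $\{x_1\leq\xi(y),\,x_2\leq y\}$, up to a null set. Hence $\xi$ is balanced. Expected payments are equal, which gives \eqref{eq:gap}.
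\end{proof}

\subsection{Proof of Theorem \ref{thm:two} and Proposition \ref{prop:cs}}

\begin{proof}
Let $g_1$ be more accurate than $\tilde g_1$, with transformation $T$. Let $\xi$ be balanced for $(g_1,g_2)$ and $\tilde\xi$ be balanced for $(\tilde g_1,g_2)$. Put $\tau(y,\theta)=T(\tilde\xi(y),\theta)$, which is non-decreasing in $\theta$, and
$$\delta(y,\theta)=\tilde G_1(\tilde\xi(y)\vert\theta)-G_1(\xi(y)\vert\theta)=\int_{\xi(y)}^{\tau(y,\theta)}g_1(x\vert\theta)dx.$$
This is the increase in bidder 1's probability of beating type $y$ in state $\theta$. The right-hand side of \eqref{eq:gap} for $(g_1,\xi)$ exceeds that for $(\tilde g_1,\tilde\xi)$ by
$$2\int_0^1\E[\theta\,g_2(y)\,\delta(y,\theta)]dy.$$
I show that this is non-negative.

\emph{Step 1: wins shift towards high types of bidder 2.} Define
$$N(y)=\E[g_2(y)\delta(y,\theta)],\qquad K(y)=\int_y^1N(z)dz.$$
Bidder 2 wins with probability $1/2$ under both cutoffs, so $K(0)=K(1)=0$. Subtracting the two versions of \eqref{eq:balance} gives
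$$\E[G_2(y)\delta(y,\theta)]=-2K(y).$$

Fix $y$. The function $\delta(y,\cdot)$ has the sign of $\tau(y,\cdot)-\xi(y)$, so it is negative on a lower set of states and positive on an upper set. The ratio $g_2(y\vert\theta)/G_2(y\vert\theta)$ is positive and non-decreasing. There is therefore $c(y)\geq0$ such that $\big(g_2(y\vert\theta)-c(y)G_2(y\vert\theta)\big)\delta(y,\theta)\geq0$ for all $\theta$. Taking expectations,
$$N(y)\geq-2c(y)K(y).$$

Suppose $K(y_0)<0$, and let $y_1$ be the first zero of $K$ after $y_0$. Then $N\geq0$ on $(y_0,y_1)$, so $K(y_0)=\int_{y_0}^{y_1}N\geq0$, a contradiction. Hence $K\geq0$.

\emph{Step 2: wins shift towards high states.} Let $w(y)=v(\xi(y),y)$, where $v$ is computed under $(g_1,g_2)$ and extended to $x\in\{0,1\}$ by limits. The function $w$ is bounded and non-decreasing. By Fubini's theorem,
\begin{align}
\E[(\theta-w(y))g_2(y)\delta(y,\theta)]
={}&\int_{\xi(y)}^1\E\big[(\theta-w(y))g_1(x)g_2(y)\mathbf{1}\{\tau>x\}\big]dx\notag\\
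&-\int_0^{\xi(y)}\E\big[(\theta-w(y))g_1(x)g_2(y)\mathbf{1}\{\tau<x\}\big]dx.\label{eq:fubini}
\end{align}
In the first integral, $\{\tau>x\}$ is an upper set of states. The mean of $\theta$ given $(x,y)$ and this set is at least $v(x,y)\geq w(y)$, so the integrand is non-negative. In the second, $\{\tau<x\}$ is a lower set and $v(x,y)\leq w(y)$, so the integrand is non-positive. Thus \eqref{eq:fubini} is non-negative.

\emph{Step 3.} Combining the two steps and integrating by parts,
$$\int_0^1\E[\theta\,g_2(y)\delta(y,\theta)]dy\geq\int_0^1w(y)N(y)dy=\int_{(0,1)}K\,dw\geq0.$$
Together with Lemma \ref{lem:balance}, this proves Proposition \ref{prop:cs}.

For Theorem \ref{thm:two}, take $\tilde g_1=g_2$ and $\tilde\xi(y)=y$. This cutoff is balanced and makes the right-hand side of \eqref{eq:gap} zero. Hence $\Pi_1\geq\Pi_2$.

If $g_1$ is strictly more accurate, then $\tau(y,\cdot)=T(y,\cdot)$ is not almost surely constant for a positive measure of $y$. For each such $y$, there is an interval of $x$ on which both $\{\tau>x\}$ and $\{\tau<x\}$ have positive probability. Conditioning on either set then changes the mean of $\theta$ strictly. So \eqref{eq:fubini} is strictly positive, and $\Pi_1>\Pi_2$.
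\end{proof}

\subsection{Proof of Theorem \ref{thm:many}}

Throughout, $\eps$ is sufficiently small. The constants $c,C>0$ and the error terms depend only on $n$, and error terms are uniform over bounded sets of bids.

The probabilities in \eqref{eq:r} and \eqref{eq:q} are positive. The ratios $r_m/r_l$ and $r_h/r_m$ are non-decreasing and not constant, and hence so are $q_m/q_l$ and $q_h/q_m$. Both signals thus satisfy MLRP, and part 1 holds by construction. I first record some payoff calculations, then prove part 3, and finally prove part 2.

Let $G$ and $J$ be the vectors of probabilities that an outsider and the insider, respectively, bid at most $b$. Up to the normalisation of the prior, the payoffs after realisation $s$ of an outsider and of the insider are
$$U_s(b,G,J)=\sum_\theta p_\theta\,q_s(\theta)(\theta-b)G_\theta^{k-1}J_\theta,\qquad
V_s(b,G)=\sum_\theta p_\theta\,r_s(\theta)(\theta-b)G_\theta^{k}.$$
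Stars denote equilibrium payoffs. Write $J^0=1-r_h$.

\paragraph{The middle range.} Let $G=r_l+zr_m$ with $z\in[0,1-\eps]$. Put
$$X=\eta+(1-\eta)z,\qquad Y=\tfrac12(1+z),\qquad\text{so that}\quad Y-X=(\tfrac12-\eta)(1-z)>0,$$
and
\begin{align*}
A(b)&=(1-\eta)\sum_{\theta=1,2}p_\theta(J^0_\theta)^n(\theta-b)=1-b+o(1),\\
B(b)&=\tfrac12(J_0^0)^n\,b=\tfrac12b+o(1).
\end{align*}
Then $u:=U_m(b,G,J^0)/(1-\eps)=AX^{k-1}-BY^{k-1}$, and
\begin{equation}\label{eq:mid}
V_m(b,G)=AX^k-BY^k=uY-AX^{k-1}(Y-X)=uX-BY^{k-1}(Y-X).
\end{equation}
If $u>0$ or $V_m>0$, then $A>B$ and hence $A\geq1/4$.

\paragraph{The high range.} Since $q_h=r_h+\frac{\eps}{1-\eps}q_m$ and $1-q_h(2)\leq1/2$, every $b\geq0$ and $J\leq J^0$ satisfy
\begin{equation}\label{eq:highbound}
U_h(b,1-q_h,J)\leq\frac{\eps}{1-\eps}U_m(b,1-q_h,J)+2^{-k}\eps^2+\eps^3.
\end{equation}

\begin{lemma}\label{lem:high}
Let $G=1-tq_h$ with $t\in[0,1]$, and let $b\geq0$. If $U_h(b,G,J^0)\leq\frac76\,2^{-k}\eps^2$, then $V_m(b,G)<0$.
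\end{lemma}

\begin{proof}
Suppose $V_m(b,G)\geq0$, so that $b\leq2$. We have $G_0=1-t\eps/2+o(\eps)$, $G_1=1-t\eps+o(\eps)$ and $G_2=1-t/2+o(1)$. With $S=(1-\eta)(1-b)G_1^{k-1}-\frac b2G_0^{k-1}$,
\begin{align}
U_h(b,G,J^0)&=\eps S+\tfrac14\eps^2(2-b)G_2^{k-1}+O(\eps^3),\label{eq:Uh}\\
V_m(b,G)&=G_1S-\tfrac b2G_0^{k-1}(G_0-G_1)+O(\eps^2).\notag
\end{align}
The second line gives $S\geq bt\eps/4-o(\eps)$, and the first gives $S\leq C\eps$. Thus $S\to0$, so $b=2/3+o(1)$. Substituting into \eqref{eq:Uh} and using $k\geq2$,
\begin{align*}
\frac{U_h(b,G,J^0)}{\eps^2}&\geq\frac t6+\frac13\Big(1-\frac t2\Big)^{k-1}-o(1)\\
&\geq2^{2-k}\Big[\frac t6+\frac13\Big(1-\frac t2\Big)\Big]-o(1)=\frac43\,2^{-k}-o(1).
\end{align*}
This contradicts the hypothesis.
\end{proof}

The second part of the next lemma is in the spirit of the symmetry result of McAdams (2007b).

\begin{lemma}\label{lem:sym}
In every equilibrium, all middle and high realisations have positive payoffs. After each of these realisations, all outsiders have the same payoff and the same atomless bid distribution.
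\end{lemma}

\begin{proof}
Take $b>\lb$, and let $\mu$ be the mean of $\theta$ given that all bids are at most $b$. The types who win on this event have non-negative payoffs, so $\mu\geq\lb$. Also $\mu\geq\mu_0$, where $\mu_0>0$ is the mean given that all realisations are low.

Let $\omega$ be the odds of state 1 to state 0 on this event. Each $G_i(z\vert\theta)$ is non-increasing in $\theta$, so $\omega\leq1$ and $\mu\leq(1+2\eps^2)\omega/(1+\omega)$. For a middle type who learns that all her rivals bid at most $b$, the odds are at least $\frac32\omega$. Her expected value is therefore at least
$$\frac{3\omega}{2+3\omega}\geq\frac65\cdot\frac{\omega}{1+\omega}\geq\frac{11}{10}\mu\geq\lb+\frac{\mu_0}{10}.$$
For $b$ close to $\lb$, this exceeds $b$, so her payoff is positive. By Lemma \ref{lem:sc}, the same bid is profitable for a high type.

Now take two outsiders $i,j$. Consider $s=h$ and then $s=m$, so that their bid distributions after any realisation above $s$ are known to agree. Let $\ub_i\geq\ub_j$ be the tops of their supports after $s$. At $\ub_i$ their positions are equal, so Lemma \ref{lem:ties} shows that $j$'s payoff after $s$ is at least $i$'s. At $\ub_j$ we have $z_j\geq z_i$, so Lemmas \ref{lem:sc} and \ref{lem:ties} give the reverse inequality. The payoffs are equal.

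Suppose that $\Pr[b_i\leq b\,\vert\,s]<\Pr[b_j\leq b\,\vert\,s]$ for some $b$, now with $i,j$ in either order. Lowering $b$ if necessary, we can take it in the support of $j$'s bids after $s$. Then $z_i(b)<z_j(b)$. By the same two lemmas, $i$'s payoff strictly exceeds $j$'s, a contradiction. The distributions are thus equal. Since $k\geq2$, an atom would be shared with a rival, which Lemma \ref{lem:ties} excludes.
\end{proof}

\begin{lemma}\label{lem:all}
In every equilibrium, $V_m^*\leq C\eta^k$ and $U_m^*\geq c\eta^{k-1}$.
\end{lemma}

\begin{proof}
At the bottom of the support of his bids, a middle outsider wins only if the other outsiders are low. Hence
\begin{equation}\label{eq:Um}
U_m^*\leq(1+2\eps^2)\eta^{k-1}.
\end{equation}
Let $b^*$ be the top of the support of the insider's middle bids. At $b^*$ we have $J\geq J^0$. If the outsiders have a common vector $G$ at $b^*$, Lemmas \ref{lem:sc} and \ref{lem:ties} give
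$$V_m(b^*,G)=V_m^*>0\qquad\text{and}\qquad U_s(b^*,G,J^0)\leq U_s^*\quad\text{for }s=m,h.$$

\emph{Case 1: high outsiders bid below $b^*$ with positive probability.} At the bottom of their support, $G=1-q_h$ and $J\leq J^0$. By \eqref{eq:highbound} and \eqref{eq:Um}, $U_h^*\leq2^{-k}\eps^2+O(\eps^{5/2})$. Lemma \ref{lem:high} applied at $b^*$ then gives $V_m^*<0$. This case cannot occur.

\emph{Case 2: middle outsiders do, but high outsiders do not.} Then \eqref{eq:mid} applies at $b^*$. Since $V_m^*>0$,
$$AX^{k-1}(Y-X)<uY\leq\frac{U_m^*}{1-\eps}\leq2\eta^{k-1}.$$
Therefore $X^{k-1}(1-z)\leq C\eta^{k-1}=C\eps^{3/2}$. As $1-z\geq\eps$, this forces $X\to0$ and thus $z\to0$. The same inequality now gives $X\leq C\eta$, so $V_m^*\leq AX^k\leq C\eta^k$. Since $X\geq\eta$ and $Y-X\geq1/4$, the display also gives $U_m^*\geq c\eta^{k-1}$.

\emph{Case 3: neither do.} At $b^*$, the insider wins only if all outsiders are low. Hence $V_m^*\leq C\eta^k$, and $V_m^*>0$ requires $b^*\leq C\eta^k$.

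Because $V_m^*>0$, every bidder bids at most $b^*$ with positive probability. A low outsider who bids above $b^*$ therefore wins with positive probability. By Lemma \ref{lem:sym}, he wins only if all outsiders are low. His payoff is non-negative, so his bid is at most $C\eta^k$.

Some bid of order $\eta^k$ thus beats all low outsiders and the insider's low and middle types. It gives a middle outsider at least $(1-o(1))\eta^{k-1}-C\eta^k$.
\end{proof}

Since $r_m/r_l$ is non-decreasing and at least one, Lemma \ref{lem:sc} gives $V_l^*\leq V_m^*$. Moreover, $V_h^*\leq\sum_\theta p_\theta r_h(\theta)\theta\leq2\eps^2$. By Lemma \ref{lem:all}, in every equilibrium and for every $j\geq2$,
$$\frac{\Pi_1}{\Pi_j}\leq C\,\frac{\eta^k+\eps^2}{\eta^{k-1}}=C(\eta+\eps^{1/2}).$$
This is below $\gamma$ for small $\eps$, which proves part 3. The next lemma proves part 2.

\begin{lemma}
An equilibrium exists.
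\end{lemma}

\begin{proof}
I construct a continuous, piecewise smooth path $(b,G,J)$ in four phases. Along it, $b$ is strictly increasing and $G$ and $J$ are non-decreasing, so the path defines non-decreasing strategies.

\emph{Phase 1: low outsiders and the middle insider.} For $y\in[0,1]$, let $J=r_l+yr_m$, and let $b(y)$ solve
$$\sum_\theta p_\theta\,q_l(\theta)^kJ_\theta(\theta-b)=0.$$
Because $r_m/r_l$ is non-decreasing and not constant, $b(y)$ is strictly increasing and $V_m(b(y),q_l)>0$. Write $b_1=b(1)=O(\eta^k)$. Set $G=xq_l$, where
$$x^k\,V_m(b(y),q_l)=V_m(b_1,q_l)=:V_m^*.$$
Then $x$ increases to one. The low insider and the remaining fraction $x(0)$ of low outsiders bid $b(0)$. Throughout this phase, $U_l=0$ and $V_m=V_m^*$.

\emph{Phase 2: middle outsiders.} Let $J=J^0$ and $G=r_l+zr_m$, with $z$ rising from $0$ to $1-\eps$. Choose $b$ to keep $U_m$ equal to
$$U_m^*:=U_m(b_1,q_l,J^0)=(1+o(1))\eta^{k-1}.$$
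By Lemma \ref{lem:sc}, $b$ is strictly increasing. Let $U_h^*$ be the value of $U_h$ at the end of this phase. It is positive by Lemma \ref{lem:sc}, and at most $2^{-k}\eps^2+O(\eps^{5/2})$ by \eqref{eq:highbound}.

\emph{Phases 3 and 4: high outsiders, joined in Phase 4 by the high insider.} Let $G=1-tq_h$, with $t$ falling from $1$ to $0$. Define $\ub$ by $U_h(\ub,1,1)=U_h^*$, and put $V_h^*=V_h(\ub,1)$. For all $t\in[0,1]$, define $b_3(t)$ and $b_4(t)$ by
$$U_h(b_3(t),G,J^0)=U_h^*,\qquad V_h(b_4(t),G)=V_h^*.$$
By Lemma \ref{lem:sc}, $b_3$ is strictly decreasing and $\ub>b_3(0)$.

The function $U_h(b,G,J^0)$ is affine in $b$ with slope $-(\frac32+o(1))\eps$, and its derivative in $t$ is $O(\eps^2)$. Replacing $J^0$ by $1$ changes it by $O(\eps^2)$. With \eqref{eq:Uh}, this gives
$$b_3=\tfrac23+o(1),\qquad b_3'=O(\eps),\qquad \ub-b_3(0)=O(\eps).$$
Next, $V_h/\eps^2$ converges to $\frac12(2-b)(1-t/2)^k$ together with its first derivatives. So $b_4$ converges to $2-\frac43(1-t/2)^{-k}$ together with its derivative. The difference $d=b_4-b_3$ therefore satisfies $0<d(0)\leq C\eps$ and $d'\leq-1$. It has a unique zero $t^*=O(\eps)$.

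Phase 3 is $t\geq t^*$, with $b=b_3(t)$ and $J=J^0$. Phase 4 is $t\leq t^*$, with $b=b_4(t)$ and $J=J^0+y(t)r_h$, where
$$y(t)=d(t)\,\frac{\sum_\theta p_\theta q_h(\theta)G_\theta^{k-1}J^0_\theta}{\sum_\theta p_\theta q_h(\theta)G_\theta^{k-1}r_h(\theta)(\theta-b_4(t))}.$$
This choice keeps $U_h=U_h^*$, and it gives $y(t^*)=0$ and $y(0)=1$. On $[0,t^*]$, the numerator divided by $\eps$ and the denominator divided by $\eps^2$ are bounded away from zero and have bounded derivatives. Since $d'/d\leq-1/(C\eps)$, the function $y$ is decreasing in $t$, as required.

It remains to check incentives. Bids above $\ub$ are worse than $\ub$, and bids below $b(0)$ yield zero. The bid $b(0)$ yields a fraction of the limit payoff from slightly higher bids. That limit is zero for low types and positive for the others. It is therefore enough to compare payoffs along the path.

\emph{Outsiders.} Let $W=G^{k-1}J$, and let dots denote derivatives along the path. The derivative of $(\theta-b)W_\theta$ is
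$$W_\theta\big[(\theta-b)\dot W_\theta/W_\theta-\dot b\big].$$
By MLRP, $\dot W_\theta/W_\theta$ is non-negative and non-decreasing in $\theta$. The bracket is thus non-positive for $\theta\leq b$ and non-decreasing for $\theta\geq b$. In each phase, $\dot U_s=0$ for the realisation $s$ that is bidding. MLRP then implies that payoffs are non-decreasing for higher realisations and non-increasing for lower ones. Each realisation therefore maximises its payoff on its own bids.

\emph{The high insider.} She obtains $V_h^*=(\frac23+o(1))\eps^2$ in Phase 4. In Phase 3, $b_3\geq b_4$, so she obtains no more. In Phases 1 and 2, $G_2\leq1/2$, so she obtains at most $2^{-k}\eps^2+\eps^3<V_h^*$.

\emph{The low insider.} She obtains zero at $b(0)$. In Phase 1, her expected value on winning is $b(0)$, so $V_l\leq0$. In Phase 2, $V_l$ is obtained from $U_l\leq0$ by multiplying the terms with $\theta=1,2$ by $X$ and the non-positive term with $\theta=0$ by $Y>X$. Hence $V_l\leq XU_l\leq0$. In Phases 3 and 4, $b\geq1/2$ while her expected value on winning is $O(\eta)$.

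\emph{The middle insider.} She obtains $V_m^*>0$ in Phase 1. In Phases 3 and 4, $b\geq b_3(t)$, so $V_m<0$ by Lemma \ref{lem:high}.

In Phase 2, $u$ is constant. Let $Q(z)=BY^{k-1}=AX^{k-1}-u$. The first expression for $Q$ gives $Q(z)-Q(0)\geq c(b-b_1)$. The second gives
$$Q(z)-Q(0)\geq A\,(X^{k-1}-\eta^{k-1})-C\eta^{k-1}(b-b_1).$$
Combining the two with $A\geq1/4$ and $X-\eta=(1-\eta)z$ yields $Q(z)-Q(0)\geq zX^{k-2}/5$. By the last expression in \eqref{eq:mid},
\begin{align*}
V_m-V_m^*&=u(1-\eta)z+(\tfrac12-\eta)\big[zQ(0)-(1-z)(Q(z)-Q(0))\big]\\
&\leq z\big[C\eta^{k-1}-c(1-z)X^{k-2}\big].
\end{align*}
The product $(1-z)X^{k-2}$ is at least $\eta^{k-2}/2$ if $z\leq1/2$, and at least $2^{2-k}\eps$ otherwise. Both bounds are of larger order than $\eta^{k-1}=\eps^{3/2}$. Hence $V_m\leq V_m^*$ in Phase 2.
\end{proof}

\subsection{Proof of Proposition \ref{prop:binary}}

\begin{proof}
Let bidder $j$ fail on $(0,x_0)$, and let $a(\theta)=1-G_j(x_0\vert\theta)$ be his probability of passing.

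First, his payoff after a fail is zero. Suppose it is positive, and let $b_0=\inf\beta_j$. By Lemma \ref{lem:ties},
\begin{equation}\label{eq:fail}
\E\Big[(\theta-b_0)(1-a)\prod_{\ell\neq j}G_\ell(z_\ell(b_0))\Big]>0,
\end{equation}
and $j$ does not share an atom at $b_0$ with any rival. The types of bidder $i$ below $z_i(b_0)$ therefore never win.

Let these types bid $b$ slightly above $b_0$, at a point where no bidder has an atom. For $0<z\leq\min\{x_0,z_j(b)\}$, the function $G_j(z\vert\cdot)$ is proportional to $1-a$. So \eqref{eq:fail} remains positive when $b_0$ in the factor $\theta-b_0$ is replaced by $b$, and $1-a$ is replaced by $G_j(z)$. By Lemma \ref{lem:sc}, it stays positive when the positions of all bidders other than $i$ are raised to their values at $b$. The resulting expression is the total payoff of the deviating types, a contradiction.

Thus $\Pi_j$ is the payoff after a pass, and we may assume it is positive. Let $\ub$ be the top of the support of $j$'s bids, and let $W=\prod_{\ell\neq j}G_\ell(z_\ell(\ub))$. By Lemma \ref{lem:ties},
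$$\Pi_j=\E[(\theta-\ub)\,aW].$$

Following Lehmann (1988), choose a cutoff for bidder $i$ that matches $a$ at the pivotal state. Let $T$ be the transformation that makes $g_i$ more accurate than $g_j$, and set
$$x^*=T(x_0,\theta_{\ub}),\qquad a'(\theta)=1-G_i(x^*\vert\theta).$$
Since $T(x_0,\cdot)$ is non-decreasing, $(\theta-\ub)(a'-a)\geq0$ for all $\theta$. Let bidder $i$ bid just above $\ub$ when $x_i>x^*$, and zero otherwise. Her high bid beats $j$ for sure, so
$$\Pi_i\geq\E\Big[(\theta-\ub)\,a'\,\frac{W}{G_i(z_i(\ub))}\Big]\geq\E[(\theta-\ub)\,a'W]\geq\Pi_j.$$
The middle inequality is Lemma \ref{lem:sc} with $\psi=1/G_i(z_i(\ub))\geq1$.
\end{proof}

\end{document}
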